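\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\title{Fr\'echet Distance in the Time of One Decision,\\ and in Strongly Subquadratic Time with Unit-Cost Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two polygonal curves in $\real^d$ with $m\le n$ vertices, where $d$ is fixed. Improving on Cheng and Huang, Chan and Hair recently showed for $m=n$ how to compare the Fr\'echet distance with a given number in $O(n^2(\log\log n)^2/\log^2 n)$ time. Computing the distance costs them a further factor $(\log\log n)^{O(1)}$. We remove this factor. Our algorithm takes $O(mn(\log\log m)^2\log n/\log^3 m)$ expected time, which is $O(mn(\log\log n)^2/\log^2 n)$ when $m=\Omega(n^\eps)$. The same method computes the discrete Fr\'echet distance in $O(n^2\log\log n/\log^2 n)$ deterministic time, which also improves the best known bound. These algorithms evaluate only predicates of constant degree on real numbers. If reals can be added and multiplied at unit cost, as in the model stated by Cheng and Huang, we compute the Fr\'echet distance in $O(nm^{1-c/d}\log n)$ expected time for an absolute constant $c>0$. This strongly subquadratic algorithm needs no floor function, but it forms very long numbers and does not carry over to the word RAM.
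\end{abstract}

\section{Introduction}

Comparing two curves is a basic step in the analysis of trajectories and maps. The Fr\'echet distance is the usual measure when the order of the points along the curves matters.

Let $\tau=(v_1,\ldots,v_n)$ and $\sigma=(w_1,\ldots,w_m)$ be polygonal curves in $\real^d$, where $d$ is fixed and $m\le n$. Let two points move continuously along $\tau$ and $\sigma$, from the first vertices to the last, without ever going backward. The \emph{Fr\'echet distance} $d_F=d_F(\sigma,\tau)$ is the infimum, over all such motions, of the largest Euclidean distance between the two points. The \emph{discrete Fr\'echet distance} $\tilde d_F$ is defined in the same way, except that the points occupy vertices only, and in each step one or both of them hop to the next vertex.

Alt and Godau~\cite{AG} computed $d_F$ in $O(mn\log n)$ time, and Eiter and Mannila~\cite{EM} computed $\tilde d_F$ in $O(mn)$ time. For $m=n$ in the plane, Agarwal et al.~\cite{AAKS} reduced the time for $\tilde d_F$ to $O(n^2\log\log n/\log n)$, and Buchin et al.~\cite{BBMM} reduced the expected time for $d_F$ to $O(n^2(\log\log n)^2)$. Cheng and Huang~\cite{CH25} gave the first subquadratic bound for $d_F$, namely $O(mn(\log\log m)^{2+\mu}\log n/\log^{1+\mu}m)$ expected time for a constant $\mu\in(0,1)$.

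The best known bounds are due to Chan and Hair~\cite{CH26}, who state them for $m=n$. They decide whether $d_F\le\delta$ in $O(n^2(\log\log n)^2/\log^2 n)$ time. They point out that the reduction from optimization to decision quoted in~\cite{CH25} itself takes $O(n^2\log n)$ time, and they give a new reduction that loses only a power of $\log\log n$. It computes $d_F$ in $n^2(\log\log n)^{O(1)}/\log^2 n$ expected time. They also compute $\tilde d_F$ in $O(n^2(\log\log n)^2/\log^2 n)$ deterministic time, a factor $\log\log n$ above the decision algorithm of~\cite{AAKS}.

On the negative side, Bringmann's reduction~\cite{Bri} excludes $O(n^{2-\eps})$ time on the word RAM under the Orthogonal Vectors hypothesis. Abboud and Bringmann~\cite{AB} showed that even $O(n^2/\log^{7+\eps}n)$ time would give new algorithms for formula satisfiability. Approximation is easier: constant factors can be achieved in strongly subquadratic time~\cite{CHZ,HO}, and even in $O(n^{1+\eps})$ time~\cite{HWZ}.

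Two versions of the real RAM appear in these papers. Both have words of $O(\log n)$ bits with the usual operations, including table lookup. In the \emph{restricted model} of~\cite{CH26}, the operations on reals are limited to algebraic predicates of constant degree. In the \emph{unit-cost model}, which is the one stated in~\cite{CH25}, every standard arithmetic operation on reals takes constant time. We improve the best known bound in each model.

In the restricted model, we compute $d_F$ in $O(mn(\log\log m)^2\log n/\log^3m)$ expected time (Theorem~\ref{thm:main}). When $m=\Omega(n^\eps)$ for a fixed $\eps>0$, this is $O(mn(\log\log n)^2/\log^2n)$, the time of a single call to the fastest known decision algorithm. We also compute $\tilde d_F$ in $O(n^2\log\log n/\log^2n)$ deterministic time (Theorem~\ref{thm:discrete}), again the time of a single decision. In the unit-cost model, we compute $d_F$ in $O(nm^{1-c/d}\log n)$ expected time (Theorem~\ref{thm:unit}). The last algorithm multiplies integers with polynomially many bits, so it does not contradict the Orthogonal Vectors hypothesis.

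Our first contribution is a procedure that tests $d_F<\delta$ for $m^{\Omega(1)}$ decreasing values of $\delta$, up to the first negative answer, in the time of $O(1)$ decisions. It treats the decision algorithm as a black box that propagates reachability through a square. It draws on two old ideas: the uppermost path in a planar network~\cite{FF}, and finding an extremum by scanning thresholds in one direction~\cite{GGKLS}. We choose the thresholds by sampling critical values, as was done in~\cite{HR,BBMM}.

Our second contribution is a way to propagate reachability through many boxes with one evaluation of an arithmetic circuit, and to read the results from the long output numbers in polylogarithmic amortized time. Unit-cost multiplication was known to speed up some other problems even without the floor function~\cite{Yuv,CVX}. To our knowledge, it has not been applied to the Fr\'echet distance.

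\section{Background}

By repeating the last vertices, we assume that $m-1$ and $n-1$ are powers of two. We also assume that $m$ exceeds a large constant, since otherwise the algorithm of~\cite{AG} meets our bounds.

\subsection{Fr\'echet distance}

The dynamic programming table has a \emph{cell} $(i,j)$ for each pair of edges $v_iv_{i+1}$ and $w_jw_{j+1}$. The row index $i$ increases upward and the column index $j$ increases to the right. A \emph{line} is a row or a column, and the sides of the cells are \emph{doors}. Row $i$ has the edge $v_iv_{i+1}$. The left and right doors of $(i,j)$ belong to this row and have the vertices $w_j$ and $w_{j+1}$. Column $j$ has the edge $w_jw_{j+1}$. The lower and upper doors of $(i,j)$ belong to this column and have the vertices $v_i$ and $v_{i+1}$.

Take a line, parameterize its edge affinely by $\eta:[0,1]\to\real^d$, and let $z_a$ be the vertex of its door $a$. For two doors $a\le b$ of the line, define
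\[
c(a,b)=\min_{0\le x\le y\le1}\ \max\{\norm{\eta(x)-z_a},\ \norm{\eta(y)-z_b}\}.
\]
Given a \emph{threshold} $\delta$, let $s_a$ and $e_a$ be the infimum and supremum of $\{x\in[0,1]:\norm{\eta(x)-z_a}<\delta\}$. If this interval is empty, put $s_a=1$ and $e_a=0$. Define $\bar s_a$ and $\bar e_a$ in the same way with ``$\le\delta$'', but put $\bar s_a=\infty$ and $\bar e_a=-\infty$ in the empty case. The first interval is relatively open and the second is closed, so
\begin{equation}\label{eq:pair}
c(a,b)<\delta\iff s_a<e_b,\qquad\qquad c(a,b)\le\delta\iff\bar s_a\le\bar e_b.
\end{equation}

A \emph{run} is a sequence of consecutive cells of a line. Its doors are those between its cells. Its \emph{cost} is the largest $c(a,b)$ over its doors $a\le b$, or $0$ if it has no doors. The cost does not increase when a run is shortened. A \emph{staircase} is a sequence of cells in which every step goes one cell up or one cell to the right. It is \emph{full} if it goes from $(1,1)$ to $(n-1,m-1)$. Its cost is the largest cost of a run that it contains. A run or staircase is \emph{feasible} if its cost is strictly less than the current threshold. Let $\delta_0=\max\{\norm{v_1-w_1},\norm{v_n-w_m}\}$.

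Identify each cell with the product of its two edges, so that a motion of the two points is a monotone path through the table. Suppose that the points stay within distance $\delta$. The path follows a full staircase, if we insert a side cell wherever it passes through a corner. It crosses the doors of each run at nondecreasing parameters, so this staircase has cost at most $\delta$. Conversely, take a full staircase of cost at most $\delta$, where $\delta\ge\delta_0$. Cross each door $b$ of a maximal run at the largest $\bar s_a$ over the doors $a\le b$ of that run. By~\eqref{eq:pair}, this parameter lies in $[\bar s_b,\bar e_b]$. Joining the crossing points by segments gives a monotone path. It stays within distance $\delta$, since the distance is convex on each cell. We obtain a known form of the characterization of Alt and Godau~\cite{AG,AD}.

\begin{lemma}\label{lem:stair}
$d_F$ is the maximum of $\delta_0$ and the least cost of a full staircase.
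\end{lemma}

The dynamic program of~\cite{AG} gives each door $a$ a \emph{label} $\ell_a\in[0,1)\cup\{\infty\}$. The left and lower doors of $(1,1)$ get label $0$. The other doors on the left and lower boundaries of the table get $\infty$. Let $b$ be an outgoing (right or upper) door of a cell. Let $a$ be the incoming door of this cell on the same line, and let $a'$ be its other incoming door. Then
\begin{equation}\label{eq:dp}
y=\begin{cases}s_b&\text{if }\ell_{a'}<\infty,\\ \max\{\ell_a,s_b\}&\text{otherwise,}\end{cases}
\qquad\qquad
\ell_b=\begin{cases}y&\text{if }y<e_b,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
We store a label by naming the door that defines it, so all comparisons are predicates of constant degree. To \emph{propagate} through a rectangle of cells is to compute the labels on its upper and right sides from those on its lower and left sides.

Suppose that we apply~\eqref{eq:dp} only to the cells in a set $\mathcal C$, and give label $\infty$ to the outgoing doors of all other cells. Consider the feasible staircases that start at $(1,1)$, cross a door $b$ in their last step, and have all cells but the last in $\mathcal C$. By~\eqref{eq:pair} and induction, $\ell_b$ is the minimum over these staircases of the largest $s_a$ on their last maximal run. Also, if $\delta>\delta_0$, the right door $b$ of the last cell has $s_b<e_b=1$. This gives the next lemma.

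\begin{lemma}\label{lem:label}
An interior door has a finite label if and only if it is crossed in the last step of a feasible staircase that starts at $(1,1)$ and has all cells but the last in $\mathcal C$. If $\delta>\delta_0$, the right door of the last cell has a finite label if and only if $\mathcal C$ contains a feasible full staircase.
\end{lemma}

The \emph{time} of the cell $(i,j)$ is $i+j$. For a staircase $P$, let $P(t)$ be the row of its cell at time $t$. This function has increments in $\{0,1\}$. Since rows and columns are both nondecreasing along a staircase, we have the following fact.
\begin{itemize}
\item[($*$)] If a full staircase $Q$ has a cell strictly above and strictly to the left of $(i,j)$, then $Q(i+j)>i$. If it has a cell strictly below and strictly to the right of $(i,j)$, then $Q(i+j)<i$.
\end{itemize}

Let $P$ and $Q$ be staircases with the same first cell, and let $P$ end at time $t$. Suppose that they also have the same last cell, or that $Q(t)>P(t)$. Their \emph{envelope} is the staircase $E$ that equals $\max\{P,Q\}$ up to time $t$ and equals $Q$ afterward. Take a run of $E$ that lasts from time $t_1$ to time $t_2$. If it is vertical, whichever of $P$ and $Q$ agrees with $E$ at time $t_2$ agrees with it on all of $[t_1,t_2]$. If it is horizontal and $Q(t_1)=E(t_1)$, then $Q$ agrees with $E$ on $[t_1,t_2]$. In the remaining case, $P$ agrees with $E$ on $[t_1,\min\{t_2,t\}]$. Here $t_2\le t$, since $t_2>t$ would give $Q(t)>P(t)=E(t)$. So every run of $E$ is contained in $P$ or in $Q$.

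\begin{lemma}\label{lem:env}
If $P$ and $Q$ are feasible, then so is their envelope.
\end{lemma}

\subsection{Algebraic geometry}\label{sec:types}

We use two standard results.

\begin{theorem}[\cite{PR}]\label{thm:signs}
A set of $N\ge D$ polynomials of constant degree in $D$ real variables has at most $(O(N/D))^D$ distinct sign vectors.
\end{theorem}

\begin{theorem}[\cite{CEGS}]\label{thm:locate}
Let $D$ be fixed. Given $N$ semialgebraic sets of constant complexity in $\real^D$, one can build in $N^{O(D)}$ deterministic time a structure that maps any query point to one of $N^{O(D)}$ indices in $O(\log N)$ time. Points with the same index lie in the same sets.
\end{theorem}

A \emph{block} consists of $\beta$ consecutive vertices of one curve. It defines $\beta$ consecutive doors on every line whose edge belongs to the other curve. View this edge as a point of $\real^{2d}$. For a given threshold, each comparison between two of the $2\beta$ \emph{endpoints} $s_a,e_a$ of these doors is a semialgebraic condition of constant complexity on the edge. We apply Theorem~\ref{thm:locate} to these conditions, and call the index of the edge the \emph{type} of the line with respect to the block. After $\beta^{O(d)}$ preprocessing time per block, a type is found in $O(\log\beta)$ time. The type determines the order of the endpoints, including ties. We store this order when the type first occurs.

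The \emph{code} of a label is its position in this order: it equals a certain endpoint, lies in a certain gap, or is $\infty$. A code is found in $O(\log\beta)$ time by binary search. By~\eqref{eq:dp}, the label with which a line leaves the block is $\infty$, an endpoint, or the label with which it entered. Hence it can be recovered from its code.

\section{Overview of the algorithm}

Let $k=\Theta(m^{1/8})$ be a power of two. Divide the table into a $k\times k$ grid of congruent \emph{regions}, and divide each region into a $k\times k$ grid of congruent \emph{tiles}. Each tile is a stack of $H\times H$ squares, where $H=(m-1)/k^2$. Suppose that we can propagate through any $H\times H$ square, for any threshold and any incoming labels, in $O(H^2/\phi)$ deterministic time, where $\phi\le H$. Put $T=mn/\phi$. Then one tile takes $O(T/k^4)$ time, and one decision takes $O(T)$ time.

A binary search pays $T$ for every answer. We make the positive answers cheaper. A search for the highest feasible full staircase mostly explores the area above that staircase, and this area is useless at all smaller thresholds too. So the work can be charged to area that is discarded. The difficulty is that such a search may enter a tile many times, whereas fast propagation needs to handle all labels of a tile together. We therefore search depth first among the regions, and use dynamic programming among the tiles of a region. The regions are visited $O(k^3)$ times in all, and a failed visit wastes only $O(k)$ tiles. Section~\ref{sec:sweep} shows that $k$ decreasing thresholds can be tested in $O(T)$ time in this way.

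Section~\ref{sec:opt} finds $d_F$ with $O(\log n/\log m)$ such sweeps, and achieves $\phi=(\log H/\log\log H)^2$ by table lookup. Section~\ref{sec:unit} achieves $\phi=H^{\Omega(1/d)}$ in the unit-cost model.

\section{Sweeping decreasing thresholds}\label{sec:sweep}

A \emph{sweep} receives decreasing thresholds one at a time, and each may depend on the earlier results. For each threshold $\delta$ it performs a \emph{round} that decides whether $d_F<\delta$. It stops at the first negative answer. The answer for $\delta\le\delta_0$ is negative, so assume that $\delta>\delta_0$. By Lemma~\ref{lem:stair}, the round must decide whether a feasible full staircase exists.

\subsection{Procedure}

A \emph{route} is a sequence of regions that starts at the lower left region and moves up or right in each step. We write it as a word in the letters $\mathsf U$ and $\mathsf R$, and order words lexicographically with $\mathsf U<\mathsf R$. The regions met by a staircase that starts at $(1,1)$ form its route.

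Tiles and regions can be marked as \emph{deleted}. Nothing is deleted at the start of a sweep, and the marks are kept from round to round. The procedure $\textsc{Visit}(\Pi)$ takes a route $\Pi$ with last region $B$, and the labels on the side through which $\Pi$ enters $B$. The other incoming side of $B$ gets the labels $\infty$. A round calls \textsc{Visit} on the empty word with the initial labels of the table.

\begin{enumerate}
\item Go through the tiles of $B$ row by row. A tile is \emph{reached} if it is undeleted and has a finite incoming label. Propagate through every reached tile. The outgoing labels of the other tiles are $\infty$.
\item If $B$ is the upper right region and the right door of the last cell has a finite label, end the whole round with a positive answer.
\item If the upper side of $B$ has a finite label, and the region above $B$ exists and is undeleted, call $\textsc{Visit}(\Pi\mathsf U)$. Then do the same with the right side of $B$ and $\textsc{Visit}(\Pi\mathsf R)$.
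\item The call has \emph{failed}. On each antidiagonal of the tiles of $B$, delete all tiles reached in step~1 except the lowest one. Also delete the region that is one step up and one step to the left of $B$, if there is one.
\end{enumerate}
Here an antidiagonal consists of the tiles whose row and column numbers have a given sum. If the outermost call fails, the answer is negative.

\subsection{Correctness}

The labels computed by $\textsc{Visit}(\Pi)$ and its ancestors are those of Lemma~\ref{lem:label}, where $\mathcal C$ is the union of the tiles that these calls reach. So every positive answer is correct. For the converse, we prove the following invariant:
\begin{quote}
No feasible full staircase meets a deleted tile or a deleted region.
\end{quote}
Lowering the threshold preserves the invariant. Consider a round in which a feasible full staircase exists, as otherwise there is nothing to prove. Let $\Pi^*$ be the lexicographically first route of such a staircase.

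While the invariant holds, no call on a prefix of $\Pi^*$ can fail. Indeed, by Lemma~\ref{lem:label}, each such call goes on to the next prefix unless the round ends first, and the call on $\Pi^*$ answers positively.

Suppose that the invariant is first violated in step~4 of $\textsc{Visit}(\Pi)$, by a feasible full staircase $Q$. Then $\Pi$ is not a prefix of $\Pi^*$. At their first difference, $\Pi$ has $\mathsf U$ and $\Pi^*$ has $\mathsf R$, because otherwise a call on a prefix of $\Pi^*$ would have failed earlier.

We claim that some feasible staircase $P$ with route $\Pi$ ends strictly below and strictly to the right of a cell of $Q$. If $Q$ meets a newly deleted tile, apply Lemma~\ref{lem:label} to a finite incoming label of the lowest reached tile on the same antidiagonal. If $Q$ meets the newly deleted region, apply it to a finite incoming label of $B$.

Let $P$ end at time $t$. By ($*$), $Q(t)>P(t)$. By Lemma~\ref{lem:env}, the envelope $E$ of $P$ and $Q$ is a feasible full staircase, and $E\ge P$ up to time $t$. It cannot happen that $E$ leaves some region to the right while $P$ leaves the same region upward. For then $E$ would have a cell strictly below and strictly to the right of a cell of $P$, and ($*$) would contradict $E\ge P$. Hence the route of $E$ either extends $\Pi$, or has $\mathsf U$ at its first difference from $\Pi$. In both cases it precedes $\Pi^*$, a contradiction.

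So the invariant always holds. In particular, the outermost call does not fail when a feasible full staircase exists.

\subsection{Running time}

Suppose that the sweep has $r$ rounds. We first count the calls that have two children. Let $B$ be the region of such a call. If the second child fails, it deletes the region above $B$, so no later call at $B$ has two children. This accounts for at most $k^2$ calls in the whole sweep. If the second child does not fail, the call is still on the stack when the round ends. This accounts for fewer than $2k$ calls per round. Hence the $r$ recursion trees have $O(k^2+kr)$ leaves in total. Their depths are less than $2k$, so there are $O(k^3+k^2r)$ calls.

A failed call deletes all but at most $2k-1$ of the tiles that it reaches, and each of the $k^4$ tiles is deleted at most once. Fewer than $2kr$ calls do not fail, and each of them reaches at most $k^2$ tiles. So the number of tile propagations is at most
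\[
k^4+2k\cdot O(k^3+k^2r)+2k^3r=O(k^4+k^3r).
\]
We represent a tile side without finite labels by a null pointer. The remaining work is then $O(k^2)$ per call, which is negligible because $k^5=O(T)$.

\begin{lemma}\label{lem:sweep}
A sweep with $r$ rounds answers correctly in $O((1+r/k)T)$ deterministic time. With each positive answer, it returns a route that contains a feasible full staircase.
\end{lemma}

\section{Optimization algorithm}\label{sec:opt}

By Lemma~\ref{lem:stair}, $d_F$ is $\delta_0$ or the cost of a run. There are too many runs to list, so we work with a sample. Let $h=\Theta(m^{1/(c_0d)})$ be a power of two. We choose the absolute constant $c_0$ so large that $h^5\le k$ and a block of $h$ vertices is preprocessed in $O(\sqrt m)$ time.

A \emph{node} is a pair $(x,\lambda)$ of a cell $x$ and a line $\lambda$ through $x$. A run on $\lambda$ is determined by its two end nodes. Cut every line into groups of $h^2$ consecutive nodes. Choose one node from each group, uniformly and independently, and let $S$ be the set of the $O(mn/h^2)$ chosen nodes.

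\subsection{Costs of runs}

To compute the cost of a run, start with the list of its doors. Define the key of a door as the largest $c(a,b)$ over the pairs from the list that include this door. Pick a random door, compute its key $\delta$, and discard all doors with key at most $\delta$. By~\eqref{eq:pair}, they can be identified in linear time from the prefix maxima of the $\bar s_a$ and the suffix minima of the $\bar e_a$. Both doors of every pair with $c(a,b)>\delta$ survive. Repeat until the list is empty. The last $\delta$ is the cost. Each iteration discards at least half of the list in expectation.

\begin{lemma}\label{lem:cost}
The cost of a run or a staircase can be computed in $O(n)$ expected time.
\end{lemma}

Next, given a threshold, we find the longest feasible run that starts at each node of $S$. The \emph{summary} of a sequence of consecutive doors consists of its largest $s_a$, its smallest $e_a$, and a bit telling whether $s_a<e_b$ for all its doors $a\le b$. The summary of a concatenation follows in $O(1)$ time from the summaries of its two parts. Cut both curves into blocks of $h$ vertices. The type of a line with respect to a block determines the bit and the doors that attain the two extremes. So the summaries of all blocks on all lines take $O((mn/h)\log h)$ time.

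Now process the sampled nodes of a line in order. The end of the longest feasible run only moves forward. Keep a queue of the whole blocks covered by the current run. With the usual implementation by two stacks, the summary of the queue is available in $O(1)$ amortized time. For each node, remove the blocks that the start has entered or passed, scan the rest of its own block, append whole blocks while the run stays feasible, and scan one more block. This takes $O(h)$ time per node and $O(1)$ time per block. The same method works in the opposite direction, and with $\bar s_a,\bar e_a$ in place of $s_a,e_a$.

\begin{lemma}\label{lem:reach}
Given $\delta$, we can find in $O((mn/h)\log h)$ time the longest runs of cost less than $\delta$ that start and that end at each node of $S$. The same holds for cost at most $\delta$.
\end{lemma}

\subsection{Searching for the distance}

The first stage maintains bounds $\delta^-\le d_F<\delta^+$. Initially $\delta^-=\delta_0$, and $\delta^+$ is one plus twice the largest distance from $v_1$ to a vertex of either curve. A run is \emph{pending} if it has an end node in $S$ and its cost lies in $(\delta^-,\delta^+)$. We count it once for each such end node. For a fixed node and direction, the lengths of the pending runs form an interval, which Lemma~\ref{lem:reach} provides.

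In each \emph{phase}, we compute these intervals and draw $k$ pending runs uniformly and independently. We compute their costs and perform a new sweep on the distinct costs in decreasing order. The last threshold with a positive answer, if any, becomes $\delta^+$. The threshold with a negative answer, if any, becomes $\delta^-$. By Lemmas~\ref{lem:sweep}--\ref{lem:reach}, a phase takes $O(T+(mn/h)\log h)$ expected time. The stage ends when no run is pending.

Suppose that $N$ runs are pending, and let $q=\lceil N/(2\sqrt k)\rceil$. If at least $q$ of them cost more than $d_F$, the draw misses the $q$ cheapest of these with probability at most $e^{-\sqrt k/2}$. The same holds for the $q$ most expensive pending runs of cost at most $d_F$. So with probability at least $1/2$, at most $2(q-1)<N/\sqrt k$ runs remain pending. Initially $N=O(n^3)$, so the expected number of phases is $O(\log n/\log m)$.

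The second stage is one more sweep, which starts with the threshold $\delta^+$. After a positive answer at a threshold $\delta$, we evaluate~\eqref{eq:dp} cell by cell on the returned route and trace back a feasible full staircase. This takes $O(mn/k)$ time. Let $\delta'$ be the maximum of its cost and $\delta_0$. Then $d_F\le\delta'<\delta$, and we take $\delta'$ as the next threshold. The threshold that gets the negative answer equals $d_F$.

It remains to bound the number of rounds in this stage. Every threshold other than the first and the last is the cost of a run, and it lies in $(d_F,\delta^+)$. Order all nodes by the least cost exceeding $d_F$ among the runs that start or end there, placing the nodes without such a run last. This order does not depend on $S$. Let $G$ be the number of nodes before the first node of $S$. A group with $x$ nodes in a given set avoids that set with probability $1-x/h^2$. Hence $\Pr[G\ge x]\le e^{-x/h^2}$, and $\mathbb E[G^2]=O(h^4)$.

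Since no run is pending, no node of $S$ is an end of a run with cost in $(d_F,\delta^+)$. So both end nodes of every such run are among the first $G$ nodes, and there are at most $G^2+2$ rounds. As $h^5\le k$, the expected time of the second stage is $O(T+h^4\cdot mn/k)=O(T+mn/h)$.

\begin{lemma}\label{lem:reduce}
If propagation through an $H\times H$ square takes $O(H^2/\phi)$ time, where $\phi\le H$, then $d_F$ can be computed in expected time
\[
O\!\left(mn\Bigl(\frac1\phi+\frac{\log h}{h}\Bigr)\frac{\log n}{\log m}\right),\qquad\text{where } h=m^{\Omega(1/d)}.
\]
\end{lemma}

No sampling is needed if the coordinates are integers of $O(\log n)$ bits. Each $c(a,b)$ is the distance from a vertex to an edge, or to the point where a bisector crosses an edge~\cite{AG}. So $d_F^2$ is a fraction with numerator and denominator $n^{O(1)}$. A sweep over $k$ equally spaced values of $\delta^2$ shrinks an interval containing $d_F^2$ by a factor $k$. After $O(\log n/\log m)$ sweeps, the interval contains only one such fraction, and we recover it by continued fractions.

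\subsection{Propagation by table lookup}\label{sec:table}

This subsection follows the decision algorithm of Chan and Hair~\cite{CH26}, which refines the encodings of~\cite{BBMM,CH25}. We include it because we need arbitrary incoming labels.

Let $\beta=\Theta(\log^3H)$ and $\alpha=\Theta(\log H/\log\log H)$ be powers of two. Cut the square into $\beta\times\beta$ \emph{superboxes}, and cut these into $\alpha\times\alpha$ \emph{boxes}. The outgoing doors of the cells of a superbox are defined by two blocks of $\beta$ vertices. Compute the types of all lines with respect to all these blocks. We process the superboxes row by row. On entering one, we replace the labels by codes, and pack the types and codes of $\alpha$ consecutive lines into a word. On leaving it, we decode the labels. All this takes $O((H^2/\beta)\log\beta)$ time, and it remains to handle a box in $O(1)$ time.

The \emph{row pattern} of a box records, for each of its rows, the order (with ties) of $\infty$, the incoming label, and the $2\alpha$ endpoints of the right doors of its cells. The row pattern is determined by the horizontal position of the box and the types and codes of its rows. We tabulate it for all positions, all tuples of occurring types, and all tuples of codes. This table has $H\beta^{O(\alpha)}$ entries.

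Every tuple of occurring types is realized by $\alpha$ actual edges. So the orders of the endpoints are determined by the signs of $O(\alpha^3)$ fixed polynomials of constant degree in $\delta$ and the $O(\alpha)$ coordinates of these edges and the door vertices. By Theorem~\ref{thm:signs}, and since each label has $O(\alpha)$ possible positions, the whole table contains only $\alpha^{O(\alpha)}$ distinct patterns. We sort them and replace each by its rank. Column patterns are treated in the same way.

By~\eqref{eq:dp}, the two patterns of a box determine which number becomes the outgoing label of each line. A second table maps the two ranks to these choices. A third table, one for each direction, maps the position, the types, the old codes and the choices to the new codes. If the constant in $\alpha$ is small enough, all tables are built in $O(H^{3/2})$ time. Each of the $H^2/\alpha^2$ boxes then takes five lookups.

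\begin{lemma}\label{lem:table}
In the restricted model, propagation through an $H\times H$ square takes deterministic time $O(H^2(\log\log H)^2/\log^2H)$.
\end{lemma}

Lemmas~\ref{lem:reduce} and~\ref{lem:table} give our first main result.

\begin{theorem}\label{thm:main}
Let $\sigma$ and $\tau$ be polygonal curves in $\real^d$ with $m\le n$ vertices, where $d$ is fixed. In the restricted model, a Las Vegas algorithm computes $d_F(\sigma,\tau)$ in $O(mn(\log\log m)^2\log n/\log^3m)$ expected time. This is $O(mn(\log\log n)^2/\log^2n)$ if $m=\Omega(n^\eps)$ for a fixed $\eps>0$. For integer coordinates of $O(\log n)$ bits, the same bounds hold deterministically.
\end{theorem}

\section{Further improvement with unit-cost arithmetic}\label{sec:unit}

We now allow addition, subtraction, multiplication and comparison of arbitrary reals in constant time. A real register can hold a long integer. By the Chinese remainder theorem, one operation on it performs independent computations modulo many primes, so one evaluation of a circuit can serve many boxes. This is an integer analogue of the encoding that Williams~\cite{Wil} used to verify many evaluations of a circuit. Without the floor function, reading one residue by long division takes time proportional to the length of the integer. We first show how to share this cost among many reads.

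\subsection{Batched divisibility tests}

We can compute $Z\bmod M$ in $O(\log(2+Z/M))$ time: double $M$ until it exceeds $Z$, and subtract the resulting multiples greedily.

Let $X_1,\ldots,X_K\in[0,2^b]$ be integers, and let $p_1,\ldots,p_K\le U$ be distinct primes. Build a balanced binary tree on the primes, and store at each tree node the product of the primes below it. Let $M$ be the product at the root. Compute $Z=\sum_iX_iM/p_i$ bottom-up, combining the values of two children by $Z=Z_1M_2+Z_2M_1$. Since $Z\equiv X_iM/p_i\pmod{p_i}$, the prime $p_i$ divides $Z$ if and only if it divides $X_i$.

As $Z/M\le K2^b$, we obtain $Z\bmod M$ in $O(b+\log K)$ time. Then pass the remainder down the tree, as in~\cite{BM}, reducing it modulo the product at each child. The quotient is less than the product at the sibling, so each level takes $O(K\log U)$ time.

\begin{lemma}\label{lem:divide}
We can decide whether $p_i$ divides $X_i$, for all $i$, in $O(b+K\log(2K)\log U)$ total time.
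\end{lemma}

\subsection{A circuit for a box}

Cut the $H\times H$ square into $L\times L$ boxes, where $L=\Theta(H^{1/(c_1d)})$ is a power of two. The absolute constant $c_1$ is so large that each quantity $L^{O(d)}$ below is $O(\sqrt H)$. Fix a box. Number the cells of each of its $2L$ lines from $1$ to $L$, and let door $b$ be the outgoing door of cell $b$.

The \emph{depth} $u_\lambda$ of a line $\lambda$ is $0$ if its incoming label $\ell$ is $\infty$. Otherwise it is the largest $u\le L$ such that $\max\{\ell,s_1,\ldots,s_b\}<e_b$ for all $b<u$. A node $(x,\lambda)$ is \emph{active} if the other line through $x$ enters $x$ by a door with a finite label. By~\eqref{eq:dp}, the outgoing label of $\lambda$ is determined by its doors, its incoming label and its last active node. We use types and codes for blocks of $L$ vertices, with tables of size $L^{O(d)}$ per block. Then the depth of a line takes $O(\log L)$ time, and so does its outgoing label once the last active node is known. Our task is to find these nodes from the depths.

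Form an acyclic graph on the nodes of the box. For each feasible run on a line $\lambda$ from a cell $x$ to a later cell $x'$, add an arc from $(x,\lambda)$ to $(x',\lambda')$, where $\lambda'$ is the other line through $x'$. The \emph{seeds} of a pair $(\lambda,u)$ are the nodes $(x,\lambda')$ where $x$ is one of the first $u$ cells of $\lambda$ and $\lambda'\ne\lambda$. Unrolling~\eqref{eq:dp} along a line shows that a node is active if and only if it is a seed of some $(\lambda,u_\lambda)$ or it has an arc from an active node. So the active nodes are exactly those reachable from these seeds.

We detect paths modulo a prime by isolating one of them, in the spirit of~\cite{ABCDR}. The nontrivial paths from a node $A$ to a node $A'$ correspond to the feasible staircases between two given cells with given first and last steps. Let the weight of a path be the sum of the row numbers, within the box, of all cells of its staircase but the first. Weights are at most $2L^2$. By Lemma~\ref{lem:env}, two distinct paths of equal weight have a feasible envelope. It has the same first and last steps and a larger weight. Hence
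\[
Z_{AA'}(t)=\sum_{\text{paths from $A$ to $A'$}}t^{\,\text{weight}}
\]
is monic if $A'$ is reachable from $A$, and zero otherwise. Here $Z_{AA}=1$. So for every prime $p>2L^2$, the node $A'$ is reachable from $A$ if and only if $Z_{AA'}(t)\not\equiv0\pmod p$ for some $t\in\{0,\ldots,2L^2\}$.

Introduce a variable $y_{\lambda ab}$ for each bit $[s_a<e_b]$, where $a\le b<L$ are doors of the line $\lambda$. The indicator of an arc is the product of the variables of its run. So dynamic programming over all possible arcs computes each $Z_{AA'}(t)$ from these variables by additions and multiplications.

Define $x\vee x'=x^2+x'^2$. Modulo a prime $p\equiv3\pmod4$, this is zero if and only if both arguments are zero. We extend $\vee$ to $N$ arguments by a balanced tree, which multiplies the degree by less than $2N$. For lines $\lambda,\mu$ and $1\le u,v\le L$, let
\[
Y_{\lambda u,\mu v}=\bigvee_{A,A',t}Z_{AA'}(t),\qquad\qquad W_{\lambda u}=\sum_{\mu,v}f_{\mu v}\,Y_{\lambda u,\mu v}.
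\]
Here $A$ ranges over the seeds of $(\lambda,u)$, the node $A'$ ranges over the nodes of $\mu$ at positions $v,\ldots,L$, and $t$ ranges over $0,\ldots,2L^2$. The $f_{\mu v}$ are new variables. Put $W_{\lambda0}=0$. Once the depths are known, we form
\[
X=\bigvee_\lambda W_{\lambda u_\lambda}
\]
with $O(L)$ more operations. Counting constants as inputs, the size and the formal degree of the whole circuit are bounded by a power of two $C=L^{O(1)}$ with $C\ge L^3$.

\begin{lemma}\label{lem:circuit}
Let $p>2L^2$ be a prime with $p\equiv3\pmod4$. Suppose that, modulo $p$, the inputs $y_{\lambda ab}$ are the bits of the box, $f_{\mu v}$ is $1$, and all other $f$'s are $0$. Then $p\nmid X$ if and only if $\mu$ has an active node at a position at least $v$.
\end{lemma}

\subsection{Dynamic programming}

Choose a separate prime $p_{I\mu v}$ as in Lemma~\ref{lem:circuit} for every row $I$ of boxes, every line number $\mu$ within a box, and every position $v$. We need $2HL$ primes. By the prime number theorem for arithmetic progressions, they can be taken below $O(HL\log H)$, and a sieve finds them in negligible time.

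Divide the rows of boxes into \emph{bands} of $C$ consecutive rows, and fix a band. Let $M$ be the product of its primes. For each of them, $p$, multiply $M/p$ by the inverse of $M/p$ modulo $p$. The first factor is a product of primes, and the second is found by word arithmetic. The result is $1$ modulo $p$ and $0$ modulo the other primes of the band. Sums of these numbers realize any prescribed residues in $\{0,1\}$.

For each column of boxes, we evaluate the $W_{\lambda u}$ once for the whole band. The input $f_{\mu v}$ is $1$ modulo the primes $p_{I\mu v}$ and $0$ modulo the other primes of the band. Modulo each prime of row $I$, the input $y_{\lambda ab}$ equals the corresponding bit of the box in row $I$.

These inputs can be looked up. If $\lambda$ is a column, then $y_{\lambda ab}$ depends on $\sigma$ only through the edge of that column. If $\lambda$ is a row, it depends on $\sigma$ only through the vertices of the doors $a$ and $b$. In both cases it is determined by the membership of a point of $\real^{2d}$ in $L^{O(1)}$ semialgebraic sets that are fixed for the band. We apply Theorem~\ref{thm:locate}, and compute and store the integers for an index when it first occurs. This takes $L^{O(d)}$ time per band. Apart from that, one evaluation needs $O(L^2)$ point locations and $O(C)$ other operations. It serves $C$ boxes, so it costs $O(1)$ per box.

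Let $J$ bound the inputs, so that $\log J=L^{O(1)}\log H$. By induction, the $i$th gate has value at most $(2^iJ)^D$, where $D$ is its formal degree. Hence $X\le(2^CJ)^C$, and $X$ has $O(H)$ bits.

Finally, process the boxes one antidiagonal at a time. For each box on the antidiagonal, compute the depths and the integer $X$. Find the last active nodes of all lines of all these boxes by simultaneous binary searches, using Lemma~\ref{lem:circuit}. The boxes lie in different rows, so each step consists of at most $2H$ divisibility tests with distinct primes. By Lemma~\ref{lem:divide}, a step takes $O(H\log^2H)$ time. There are $O(\log L)$ steps for each of the $O(H/L)$ antidiagonals. The total time is $O(H^2\log^3H/L)$.

\begin{lemma}\label{lem:unit}
In the unit-cost model, propagation through an $H\times H$ square takes deterministic time $H^{2-\Omega(1/d)}$.
\end{lemma}

Lemmas~\ref{lem:reduce} and~\ref{lem:unit} give our second main result.

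\begin{theorem}\label{thm:unit}
There is an absolute constant $c>0$ with the following property. Let $\sigma$ and $\tau$ be polygonal curves in $\real^d$ with $m\le n$ vertices, where $d$ is fixed. In the unit-cost model, {\em (i)} one can decide whether $d_F(\sigma,\tau)<\delta$ in $O(nm^{1-c/d})$ deterministic time, and {\em (ii)} a Las Vegas algorithm computes $d_F(\sigma,\tau)$ in $O(nm^{1-c/d}\log n)$ expected time.
\end{theorem}

\section{Conclusion}

In the restricted model, our gain over~\cite{CH26} is a power of $\log\log n$. We have not reached $o(n^2/\log^2n)$ time there, and whether this is possible remains open. By Lemma~\ref{lem:reduce}, any further polylogarithmic saving in propagation would carry over in full to computing the distance when $m=\Omega(n^\eps)$. It is also open whether Theorem~\ref{thm:main} can be made deterministic for real coordinates. The only random steps are the sampling of runs and the computation of their costs.

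\appendix

\section{The discrete Fr\'echet distance}

Let both curves have at most $n$ vertices. Extend them by repeating their last vertices, and let $N\in[n,2n)$ be a power of two. Form a $2N\times2N$ table. The cell $(i,j)$ is a \emph{hub} of weight $0$ if $i$ and $j$ are both even. Otherwise it represents the pair $(v_{\lfloor i/2\rfloor+1},w_{\lceil j/2\rceil})$, and its weight is the distance between these vertices.

Hubs are not adjacent to each other. So between consecutive non-hub cells of a staircase, each of the two vertex indices grows by at most one, and a full staircase gives a valid sequence of hops. Conversely, start from a cell with odd coordinates. The steps $\mathsf{UU}$, $\mathsf{RR}$ and $\mathsf{RURU}$ simulate the three kinds of hop, using only hubs and cells that represent the old or the new pair. The steps $\mathsf{RU}$ finish the staircase. Thus $\tilde d_F$ is the minimum over full staircases of the largest weight of a cell.

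Give both outgoing doors of a cell the weight of that cell. Let $c(a,b)$ be the larger of the weights of $a$ and $b$, and let $\delta_0=0$. Put $(s_a,e_a)=(0,1)$ if the weight of $a$ is less than $\delta$, and $(s_a,e_a)=(1,0)$ otherwise. Since the last cell is a hub, Lemmas~\ref{lem:stair}--\ref{lem:env} hold with $\tilde d_F$ in place of $d_F$. Section~\ref{sec:sweep} uses nothing else, so Lemma~\ref{lem:sweep} holds too.

Labels are now single bits, which permits the oblong boxes of Agarwal et al.~\cite{AAKS}. Take $\alpha$ and $\beta$ as in Section~\ref{sec:table}. For each strip of $\beta$ rows, locate the vertex of every column among the $\delta$-balls around the vertices of the strip, using Theorem~\ref{thm:locate}. Use boxes with $\alpha$ columns and $\Theta(\log H)$ rows. The outgoing labels of a box are determined by its vertical position, the indices and parities of its columns, and its incoming labels. With small enough constants, all cases are tabulated in $O(H^{3/2})$ time. So a box takes $O(1)$ time, and $T=O(n^2\log\log n/\log^2n)$.

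The value $\tilde d_F$ is one of the distances $\norm{v_i-w_j}$. The distance of any given rank can be selected in $O(n^{2-\gamma})$ deterministic time, where $\gamma>0$ depends on $d$; see~\cite[Section~2]{CH26} and the references there. We search for the largest rank whose distance is at most $\tilde d_F$. In each phase, select $\min\{k,\lceil n^{\gamma/2}\rceil\}$ equally spaced ranks from the current range, and sweep their distinct distances in decreasing order. The range shrinks by a factor $n^{\Omega(1)}$, so $O(1)$ phases suffice.

\begin{theorem}\label{thm:discrete}
In the restricted model, the discrete Fr\'echet distance between two curves with at most $n$ vertices in $\real^d$, where $d$ is fixed, can be computed in $O(n^2\log\log n/\log^2n)$ deterministic time.
\end{theorem}

\end{document}
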